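\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathabx,hyperref}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\title{Pairs of packed words and the double bialgebra of packed matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notations}[section]
\newtheorem{example}{Example}[section]

\renewcommand{\leq}{\leqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HP}{\mathbf{H}_{\mathrm{Pack}}}
\newcommand{\QSym}{\mathbf{QSym}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\qsh}{\mathrm{qsh}}
\newcommand{\adm}{\mathrm{Adm}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}

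\begin{document}
\maketitle

\begin{abstract}
L. Foissy, C. Malvenuto and F. Patras proved that packed integer matrices span a double bialgebra, a two dimensional version of the one of quasi-symmetric functions. We give a short, self-contained proof that uses neither duality nor a polynomial realisation. Once a matrix is written as a pair of packed words, both coproducts list factorisations in one and the same monoid, and the axioms follow from elementary rules on breaking ties. The bialgebra theorem of J. Diehl and L. Schmitz is obtained at the same time.
\end{abstract}

\tableofcontents

\section{Introduction}

The algebra $\QSym$ of quasi-symmetric functions has two coproducts. One is deconcatenation; the other is dual to the product of Solomon's descent algebras \cite{Solomon,Gessel,MR}. Together they make $\QSym$ a double bialgebra. J. Diehl and L. Schmitz \cite{DS} extended the product and the first coproduct from compositions to packed matrices. L. Foissy, C. Malvenuto and F. Patras then extended the second coproduct, and the main theorem of their article \cite{FMP} states that the result is again a double bialgebra.

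Their proof is the only earlier one known to us. It obtains the first bialgebra by dualising a quotient of a bialgebra of arbitrary integer matrices. It then maps packed matrices to power series in doubly indexed variables and shows that this map is injective. Three further propositions describe how these series multiply and how they behave on sums and on products of ordered alphabets. The axioms are finally pulled back from identities between infinite alphabets.

We work with finite sets instead. A packed matrix counts the elements of a finite set according to two rankings, one for the rows and one for the columns. To multiply two rankings, use the second to break the ties of the first, with unranked elements coming last. The first coproduct then lists the factorisations into two factors with \emph{disjoint} supports, and the second those into two factors with \emph{equal} supports. A single argument therefore gives both bialgebras. No dual or quotient is constructed, and there is no injectivity to prove: it is enough that every packed matrix comes from some pair of rankings.

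The ingredients are classical. Rankings are also known as packed words or set compositions. For equal supports, their product is the one of J. Tits (see the appendix to \cite{Solomon}), which T. P. Bidigare related to the descent algebra \cite{Bidigare}. For disjoint supports it is concatenation. The rules linking these two products with restriction are found in the work of F. Patras and M. Schocker \cite[Theorem 17 and Corollary 18]{PS}; see also \cite[Section 4]{Schocker}. Gathering an internal and an external product into one operation is the idea behind the Heisenberg product \cite{AFM}. The passage from pairs of set compositions to packed matrices is used, for other Hopf structures, in \cite{DLNTT}.

The closest one dimensional construction is Foissy's double twisted bialgebra of set compositions \cite{F19,F23}, which the bosonic Fock functor \cite{AM} sends to $\QSym$. In that language, Proposition \ref{propformulas} below says that packed matrices come from its Hadamard square. We have not seen this stated for the structure of \cite{FMP}. Our proof uses no theory of species, and no result from any of the works just cited.\\

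Section \ref{secreminders} gives the definitions. Section \ref{secmonoid} introduces the monoid and rewrites the matrix operations in terms of it. Section \ref{secdouble} proves the main theorem, and then the theorem of \cite{FMP} on morphisms to $\QSym$. Only the definition of a bialgebra is assumed.

\begin{notation}\ 
\begin{enumerate}
\item We write $[k]=\{1,\ldots,k\}$, so that $[0]=\emptyset$. The target of a surjection is always a set of this form.
\item For $\sigma:[k]\to[n]$, the $n\times k$ matrix $\mu(\sigma)$ has entries $1$ in the positions $(\sigma(j),j)$ and $0$ elsewhere. Thus $\mu(\sigma)M\mu(\tau)^\top$ is obtained by moving each entry $m_{i,j}$ of $M$ to the position $(\sigma(i),\tau(j))$ and adding the entries that meet.
\item Products of totally ordered sets are ordered lexicographically.
\end{enumerate}
\end{notation}

\section{Reminders on double bialgebras and packed matrices}\label{secreminders}

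\subsection{Double bialgebras}

\begin{defi}
A double bialgebra $(H,m,\Delta,\delta)$ consists of two bialgebras $(H,m,\Delta)$ and $(H,m,\delta)$ on the same commutative algebra, with counits $\varepsilon_\Delta$ and $\varepsilon_\delta$, such that
\begin{align}
(\Delta\otimes\id)\circ\delta&=m_{1,3,24}\circ(\delta\otimes\delta)\circ\Delta,\label{eqco1}\\
(\varepsilon_\Delta\otimes\id)\circ\delta(h)&=\varepsilon_\Delta(h)1\qquad\text{for all }h\in H,\label{eqco2}
\end{align}
where $m_{1,3,24}(h_1\otimes h_2\otimes h_3\otimes h_4)=h_1\otimes h_3\otimes h_2h_4$.
\end{defi}

This says exactly that $(H,m,\Delta)$ is a bialgebra in right comodules over $(H,m,\delta)$, for the coaction $\delta$. Indeed, \eqref{eqco1} and \eqref{eqco2} express that $\Delta$ and $\varepsilon_\Delta$ are comodule maps, and the product and unit are comodule maps because $\delta$ is an algebra map.

\subsection{Packed matrices}

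A matrix with entries in $\N$ is \emph{packed} if none of its rows or columns is zero. This includes the empty matrix, written $1$. Let $\HP$ be the $\Q$-vector space with basis the packed matrices, and put $M\searrow N=\left(\begin{smallmatrix}M&0\\0&N\end{smallmatrix}\right)$.

Let $\qsh(k,k')$ be the set of surjections defined on $[k+k']$ that are strictly increasing on $[k]$ and on its complement. Let $\adm(k)$ be the set of pairs $(\sigma',\sigma'')$ of surjections defined on $[k]$, with $\sigma'$ weakly increasing and $\sigma''$ strictly increasing on each fibre of $\sigma'$. These two conditions mean that $i\mapsto(\sigma'(i),\sigma''(i))$ is strictly increasing.

\begin{defi}[\cite{DS,FMP}]\label{defops}
For packed matrices $M$ and $N$ of sizes $k\times l$ and $k'\times l'$,
\begin{align*}
M\squplus N&=\sum_{\substack{\sigma\in\qsh(k,k')\\ \tau\in\qsh(l,l')}}\mu(\sigma)(M\searrow N)\mu(\tau)^\top,\\
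\Delta(M)&=\sum_{\substack{M=M'\searrow M''\\ M',M''\ \mathrm{packed}}}M'\otimes M'',\\
\delta(M)&=\sum_{\substack{(\sigma',\sigma'')\in\adm(k)\\ (\tau',\tau'')\in\adm(l)}}\mu(\sigma')M\mu(\tau')^\top\otimes\mu(\sigma'')M\mu(\tau'')^\top.
\end{align*}
The linear form $\varepsilon_\Delta$ is $1$ on the empty matrix and $0$ on all other packed matrices. The form $\varepsilon_\delta$ is $1$ on the empty matrix and on those of size $1\times1$, and $0$ on all others.
\end{defi}

We take these formulas as mere definitions: not even the associativity of $\squplus$ is assumed.

\section{A monoid of packed words}\label{secmonoid}

\subsection{Construction}

A \emph{packed word} with \emph{support} $E$ is a surjection $u:E\to[k]$, where $E$ is a finite subset of $\N$. We agree that $u(e)=\infty$ for $e\notin E$. By numbering its values in increasing order, any map $f$ from $E$ to a totally ordered set can be written uniquely as
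\begin{equation}\label{eqpack}
f=h\circ u,\qquad u\text{ a packed word on }E,\quad h\text{ strictly increasing}.
\end{equation}
We call $u$ the \emph{packing} of $f$. It is the only packed word on $E$ that compares any two elements of $E$ as $f$ does.

\begin{defi}
Let $u$ and $v$ be packed words with supports $E$ and $F$.
\begin{enumerate}
\item For $A\subseteq\N$, the restriction $u_{|A}$ is the packing of $e\mapsto u(e)$ on $E\cap A$.
\item The product $uv$ is the packing of $e\mapsto(u(e),v(e))$ on $E\cup F$.
\end{enumerate}
\end{defi}

If $E$ and $F$ are disjoint and $u(E)=[k]$, then $uv$ is a concatenation: it equals $u$ on $E$ and $k+v$ on $F$.

\begin{lemma}\label{lemrules}
For all packed words $u,v,w$ and all $A,B\subseteq\N$,
\begin{gather}
(uv)w=u(vw),\label{eqassoc}\\
(uv)_{|A}=u_{|A}\,v_{|A},\qquad (u_{|A})_{|B}=u_{|A\cap B}.\label{eqrestr}
\end{gather}
If $A$ and $B$ are disjoint and $u,v,w$ have supports $A$, $B$ and $A\sqcup B$, then
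\begin{equation}\label{eqdistr}
(uv)w=(u\,w_{|A})(v\,w_{|B}).
\end{equation}
\end{lemma}

\begin{proof}
The two sides of each identity have the same support, so we only need to see how they compare two elements. The word $uv$ compares by $u$ and, in case of a tie, by $v$. This remains true outside its support, because $(\infty,\infty)$ is the largest pair. Hence both sides of \eqref{eqassoc} compare by $u$, then $v$, then $w$. Restriction to $A$ does not change comparisons between elements of $A$, which gives \eqref{eqrestr}. Both sides of \eqref{eqdistr} put $A$ before $B$, compare by $u$ then $w$ inside $A$, and compare by $v$ then $w$ inside $B$.
\end{proof}

\subsection{From biwords to packed matrices}

A \emph{biword} is a pair $x=(u,v)$ of packed words with the same support $E$. Biwords are multiplied and restricted componentwise, so Lemma \ref{lemrules} holds for them too. We write $x\perp y$ if $x$ and $y$ have disjoint supports, and $x\parallel y$ if they have the same support.

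If $u(E)=[k]$ and $v(E)=[l]$, let $M_x$ be the $k\times l$ matrix with entries
\[(M_x)_{i,j}=|\{e\in E\mid u(e)=i,\ v(e)=j\}|.\]
It is packed, since $u$ and $v$ are surjective. Every packed matrix whose entries add up to $|E|$ arises in this way: distribute the elements of $E$ among its cells, $m_{i,j}$ of them in the cell $(i,j)$. In particular, finitely many packed matrices can always be represented by biwords with disjoint supports. Directly from the definition, for surjections $\sigma$ and $\tau$ defined on $[k]$ and $[l]$,
\begin{equation}\label{eqmat}
M_{(\sigma\circ u,\tau\circ v)}=\mu(\sigma)M_{(u,v)}\mu(\tau)^\top,\qquad\text{and}\qquad M_{xy}=M_x\searrow M_y\ \text{ if }x\perp y.
\end{equation}

\begin{prop}\label{propformulas}
Let $x$ and $y$ be biwords with disjoint supports $E$ and $F$. Then
\begin{gather}
M_x\squplus M_y=\sum_{z_{|E}=x,\ z_{|F}=y}M_z,\label{eqprod}\\
\Delta(M_x)=\sum_{ab=x,\ a\perp b}M_a\otimes M_b,\qquad
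\delta(M_x)=\sum_{ab=x,\ a\parallel b}M_a\otimes M_b,\label{eqcoprod}
\end{gather}
where $z$ runs over biwords with support $E\sqcup F$, and $a,b$ over biwords.
\end{prop}

\begin{proof}
Let $x=(u,v)$ and $y=(u',v')$ have matrices of sizes $k\times l$ and $k'\times l'$.

\emph{The product.} By \eqref{eqpack}, a packed word $w$ on $E\sqcup F$ restricts to $u$ and $u'$ if and only if $w=h\circ u$ on $E$ and $w=h'\circ u'$ on $F$, with $h$ and $h'$ strictly increasing. Listing the values of $h$ and then those of $h'$, this reads $w=\sigma\circ(uu')$ for a unique $\sigma\in\qsh(k,k')$. The same applies to $v$ and $v'$. So the biwords $z$ in \eqref{eqprod} are the $(\sigma\circ(uu'),\tau\circ(vv'))$ with $\sigma\in\qsh(k,k')$ and $\tau\in\qsh(l,l')$, each obtained once. Now apply \eqref{eqmat}.

\emph{The coproduct $\delta$.} By \eqref{eqpack} again, packed words $u_1,u_2$ on $E$ satisfy $u_1u_2=u$ if and only if the map $e\mapsto(u_1(e),u_2(e))$ is $h\circ u$ with $h$ strictly increasing. Taking the two components of $h$, this reads $u_1=\sigma'\circ u$ and $u_2=\sigma''\circ u$ for a unique $(\sigma',\sigma'')\in\adm(k)$. So the factorisations $x=ab$ with $a\parallel b$ are given, each once, by
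\[a=(\sigma'\circ u,\tau'\circ v),\qquad b=(\sigma''\circ u,\tau''\circ v),\]
with $(\sigma',\sigma'')\in\adm(k)$ and $(\tau',\tau'')\in\adm(l)$. Again apply \eqref{eqmat}.

\emph{The coproduct $\Delta$.} A factorisation $x=ab$ with $a\perp b$ gives $M_x=M_a\searrow M_b$. Conversely, let $M_x=M'\searrow M''$ with $M'$ of size $i\times j$. The two zero blocks say that $u^{-1}([i])=v^{-1}([j])$. Call this set $A$. Then $x=x_{|A}\,x_{|E\setminus A}$, and the factors have matrices $M'$ and $M''$. No other factorisation with disjoint supports gives these matrices, since the support of its first factor has to be $u^{-1}([i])$.
\end{proof}

\begin{example}
Write a packed word on $\{1,2\}$ as the list of its values. The biword $(11,12)$ has matrix $(1\ \,1)$. The factorisations of its two words with equal supports are
\[11=11\cdot11,\qquad 12=11\cdot12=12\cdot12=12\cdot21=12\cdot11.\]
Hence $\delta\big((1\ \,1)\big)=(2)\otimes(1\ \,1)+2\,(1\ \,1)\otimes(1\ \,1)+(1\ \,1)\otimes(2)$.
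\end{example}

\section{The double bialgebra structure}\label{secdouble}

\subsection{The two coproducts and their compatibility}

\begin{theo}[Foissy, Malvenuto, Patras]\label{theomain}
$(\HP,\squplus,\Delta,\delta)$ is a double bialgebra, with unit $1$ and counits $\varepsilon_\Delta$ and $\varepsilon_\delta$.
\end{theo}

\begin{proof}
Throughout, $x$ and $y$ are biwords with disjoint supports $E$ and $F$.

\emph{The algebra.} By \eqref{eqprod}, the product is commutative with unit $1$. If $x_1,x_2,x_3$ have disjoint supports, both bracketings of $M_{x_1}\squplus M_{x_2}\squplus M_{x_3}$ give the sum of the $M_z$ over the biwords $z$ on the union of the supports that restrict to $x_1$, $x_2$ and $x_3$. So the product is associative.

In the next three steps, $(D,\sim)$ stands for either $(\Delta,\perp)$ or $(\delta,\parallel)$.

\emph{Coassociativity.} By \eqref{eqcoprod} and \eqref{eqassoc}, both $(D\otimes\id)\circ D(M_x)$ and $(\id\otimes D)\circ D(M_x)$ are the sum of the $M_a\otimes M_b\otimes M_c$ over the factorisations $x=abc$ whose factors are pairwise related by $\sim$.

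\emph{Multiplicativity.} Clearly $D(1)=1\otimes1$. By \eqref{eqprod} and \eqref{eqcoprod}, $D(M_x\squplus M_y)$ and $D(M_x)\squplus D(M_y)$ are sums of $M_a\otimes M_b$ over pairs of biwords with supports contained in $E\sqcup F$. The conditions on $(a,b)$ are, respectively,
\begin{align*}
&a\sim b,&(ab)_{|E}&=x,&(ab)_{|F}&=y;\\
&a_{|E}\sim b_{|E}\text{ and }a_{|F}\sim b_{|F},&a_{|E}\,b_{|E}&=x,&a_{|F}\,b_{|F}&=y.
\end{align*}
They are equivalent by \eqref{eqrestr}, since two subsets of $E\sqcup F$ are disjoint, or equal, exactly when their traces on $E$ and on $F$ are.

\emph{Counit.} Call a biword $a$ trivial if $\varepsilon_D(M_a)=1$. For $\Delta$ this means that $a$ is empty, and for $\delta$ that both of its words are constant on its support. For each biword $b$ there is exactly one trivial $a$ with $a\sim b$, and it satisfies $ab=ba=b$. By \eqref{eqcoprod}, $\varepsilon_D$ is therefore a counit. The sum \eqref{eqprod} contains one trivial $z$ if $x$ and $y$ are trivial, and none otherwise, so $\varepsilon_D$ is multiplicative. We now have both bialgebras.

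\emph{Compatibility.} Apply the two sides of \eqref{eqco1} to $M_x$. By \eqref{eqprod} and \eqref{eqcoprod}, each gives a sum of $M_a\otimes M_b\otimes M_c$ over triples of biwords with supports of the form $A$, $B$ and $A\sqcup B=E$. The condition on the triple is
\[(ab)c=x\quad\text{on the left},\qquad (a\,c_{|A})(b\,c_{|B})=x\quad\text{on the right}.\]
These are the same by \eqref{eqdistr}. Finally, both sides of \eqref{eqco2} send $1$ to $1$. They vanish on $M_x$ if $E\neq\emptyset$, because all the factors in $\delta(M_x)$ come from biwords with support $E$.
\end{proof}

\begin{remark}\label{remgeneral}
The proof works over any commutative ring. The number of words in a biword plays no role either. With $d$-tuples of packed words, it gives a double bialgebra of $d$-dimensional arrays over $\N$ with no zero slice.
\end{remark}

\subsection{Double bialgebra morphisms}

Transposition is a double bialgebra automorphism of $\HP$, since Definition \ref{defops} treats rows and columns alike. We turn to the morphisms involving $\QSym$.

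The space $\QSym$ has the compositions $\nu=(\nu_1,\ldots,\nu_k)$ as a basis, with the quasi-shuffle product and the deconcatenation coproduct. Its second coproduct sends $\nu$ to the sum of the tensors (row sums of $M$)$\,\otimes\,$(column sums of $M$), over the packed matrices $M$ whose nonzero entries, read row by row, form $\nu$. The possible lists of positions of these entries are exactly the elements of $\adm(k)$. Viewing $\nu$ as a column, we get
\[\delta(\nu)=\sum_{(\sigma',\sigma'')\in\adm(k)}\mu(\sigma')\nu\otimes\mu(\sigma'')\nu.\]
So $\QSym$ is the case $d=1$ of Remark \ref{remgeneral}. Proposition \ref{propformulas} holds for it, with single words $u$ in place of biwords and $C_u=(|u^{-1}(1)|,\ldots,|u^{-1}(k)|)$ in place of $M_x$.

Write $\row(N)$, $\col(N)$ and $\omega(N)$ for the number of rows, the number of columns and the sum of the entries of $N$. For $p,q\in\Q$, the map $\kappa_{p,q}:\HP\to\QSym$ of \cite{FMP} sends $1$ to $1$, and a nonempty packed matrix $M$ to
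\[\sum_{\substack{M=N_1\searrow\cdots\searrow N_r\\ N_1,\ldots,N_r\neq1}}\left(\prod_{i=1}^r\binom{p}{\row(N_i)}\binom{q}{\col(N_i)}\right)(\omega(N_1),\ldots,\omega(N_r)).\]

\begin{theo}[Foissy, Malvenuto, Patras]\label{theokappa}
The map $\kappa_{p,q}$ is a morphism of double bialgebras exactly when $p=q=1$.
\end{theo}

\begin{proof}
Necessity is checked as in \cite{FMP}. Compatibility with $\varepsilon_\delta$ on the matrices $(1)$ and $(1\ \,1)$ gives $pq=1$ and $pq(q-1)/2=0$, whence $p=q=1$.

The map $\kappa=\kappa_{1,1}$ sends a diagonal matrix to its diagonal, and any other packed matrix to $0$. Thus $\kappa(M_x)=C_u$ if $x=(u,u)$, and $\kappa(M_x)=0$ if $x$ is not of this diagonal form. In particular, $\kappa$ preserves the unit and both counits.

Applying $\kappa$ to \eqref{eqprod} keeps the terms with $z$ diagonal, and applying $\kappa\otimes\kappa$ to \eqref{eqcoprod} keeps those with $a$ and $b$ diagonal. Restrictions and products of diagonal biwords are diagonal. So nothing is left unless $x$, and in \eqref{eqprod} also $y$, is diagonal. In that case what is left is the corresponding formula for $\QSym$. Hence $\kappa$ respects $\squplus$, $\Delta$ and $\delta$.
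\end{proof}

\begin{remark}
Let $\theta(\nu)$ be the sum of the packed matrices whose nonzero entries, read row by row, form $\nu$. Section 5.3 of the arXiv version of \cite{FMP} also states that $\theta$ respects $\delta$. This statement, on which neither theorem depends, does not hold. Indeed, $\theta((1,2))$ contains $\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$, whose image by $\delta$ contains $(2\ \,1)\otimes\left(\begin{smallmatrix}1\\2\end{smallmatrix}\right)$, and no cancellation can occur. But the left factors in $\delta((1,2))$ are the compositions $(3)$ and $(1,2)$, and the matrix $(2\ \,1)$ appears in the image by $\theta$ of neither.

A double bialgebra morphism from $\QSym$ to $\HP$ is given instead by $\rho(C_u)=\sum_vM_{(u,v)}$, where $v$ runs over the packed words with the same support as $u$. Explicitly, $\rho(\nu)$ is the sum of the packed matrices with row sums $\nu$, with coefficients $\prod_i\nu_i!/\prod_{i,j}m_{i,j}!$. It respects the three operations, as one sees by summing \eqref{eqprod} and \eqref{eqcoprod} over the second words of their arguments. It clearly preserves the unit and the counits, and $\kappa_{1,1}\circ\rho=\id$.
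\end{remark}

\small
\begin{thebibliography}{99}

\bibitem{AFM} M. Aguiar, W. Ferrer Santos and W. Moreira, \emph{The Heisenberg product: from Hopf algebras and species to symmetric functions}, arXiv:1504.06315.

\bibitem{AM} M. Aguiar and S. Mahajan, \emph{Monoidal functors, species and Hopf algebras}, CRM Monograph Series 29, Amer. Math. Soc., 2010.

\bibitem{Bidigare} T. P. Bidigare, \emph{Hyperplane arrangement face algebras and their associated Markov chains}, Ph.D. thesis, University of Michigan, 1997.

\bibitem{DS} J. Diehl and L. Schmitz, \emph{Two-parameter sums signatures and corresponding quasisymmetric functions}, arXiv:2210.14247.

\bibitem{DLNTT} G. H. E. Duchamp, J.-G. Luque, J.-C. Novelli, C. Tollu and F. Toumazet, \emph{Hopf algebras of diagrams}, arXiv:0710.5661.

\bibitem{F19} L. Foissy, \emph{Twisted bialgebras, cofreeness and cointeraction}, arXiv:1905.10199.

\bibitem{F23} L. Foissy, \emph{Contractions and extractions on twisted bialgebras and coloured Fock functors}, arXiv:2301.09447.

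\bibitem{FMP} L. Foissy, C. Malvenuto and F. Patras, \emph{Matrix symmetric and quasi-symmetric functions and noncommutative representation theory}, arXiv:2503.14417.

\bibitem{Gessel} I. M. Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. \textbf{34} (1984), 289--301.

\bibitem{MR} C. Malvenuto and C. Reutenauer, \emph{Duality between quasi-symmetric functions and the Solomon descent algebra}, J. Algebra \textbf{177} (1995), 967--982.

\bibitem{PS} F. Patras and M. Schocker, \emph{Twisted descent algebras and the Solomon--Tits algebra}, arXiv:math/0310310.

\bibitem{Schocker} M. Schocker, \emph{The module structure of the Solomon--Tits algebra of the symmetric group}, arXiv:math/0505137.

\bibitem{Solomon} L. Solomon, \emph{A Mackey formula in the group ring of a Coxeter group}, with an appendix by J. Tits, J. Algebra \textbf{41} (1976), 255--268.

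\end{thebibliography}

\end{document}
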